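\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{result}[Theorem]{Main results}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\B}[1]{\mathbf{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}

\title[Minuscule Schubert varieties and linear projections]
{Minuscule Schubert Varieties, Linear Projections\\ and Calabi--Yau 3-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

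\begin{document}

\begin{abstract}
We give a short proof of Miura's classification of smooth complete intersection
Calabi--Yau 3-folds in minuscule Schubert varieties, including the invariants of
his 3-fold of degree 33. One lemma on linear projections replaces the toric
degeneration, the deformation theory and the conifold transition of the original
argument, and all computations are done by hand. We also complete the count of
deformation classes. Besides the $11+2+1$ classes counted by Miura there are
exactly four, all in cones over $\bP^k\times\bP^k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Calabi--Yau 3-folds of small Picard number are basic test cases for mirror
symmetry, and the usual way to produce them is to cut a Fano variety by
hypersurfaces. After projective spaces and toric varieties, Grassmannians were
used for this purpose in \cite{BCKS}. Miura \cite{Miura} enlarged the supply of
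ambient spaces to all minuscule Schubert varieties and classified the smooth
3-folds which arise. He found a new one of Picard number one in a Schubert
variety $\Sig$ of the Cayley plane $\OP$. The Fourier--Mukai partner which he
predicted for it is the subject of the recent work \cite{KRS}.

The purpose of this paper is to prove the classification by elementary
projective geometry. As in \cite[Proposition~3.1]{Miura}, it is a classification
up to deformation.

\begin{result}[Propositions \ref{prop:list}, \ref{prop:invariants}
and \ref{prop:distinct}]
Every smooth complete intersection Calabi--Yau $3$-fold in a minuscule Schubert
variety is deformation equivalent to a $3$-fold $X$ of exactly one of the
following kinds.
\begin{enumerate}
\item $X$ is a complete intersection in a projective space, a Grassmannian or
$OG(5,10)$. There are $11$ such deformation classes.
\item $X$ has Picard number two. There are $2$ such classes in the Schubert
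varieties $\Sigma_1\subset G(3,7)$ and $\Sigma_2\subset OG(6,12)$, and $4$ more
in the cones over $\bP^k\times\bP^k$, $k=2,3,4$.
\item $X$ is cut out by nine hyperplanes in $\Sig\subset\OP$, a locally factorial
Fano variety of dimension $12$ and Picard number one. These $3$-folds form one
class. The hyperplane class $H$ generates $\Pic X$, and
\[
h^{1,1}(X)=1,\quad h^{2,1}(X)=52,\quad H^3=33,\quad
c_2(X)\cdot H=78,\quad \chi(X)=-102.
\]
\end{enumerate}
\end{result}

This differs from the statement in \cite{Miura} in one respect. The numbers of
classes given there are $11$, $2$ and $1$. Products of projective spaces are
mentioned in the proof of \cite[Proposition~3.1]{Miura}, but they are not
included in these numbers. The cone over $\bP^k\times\bP^k$ is nevertheless a
Schubert variety of a Grassmannian, and for $k=2$ it contains the bicubic 3-fold
as a complete intersection. So the numbers $11$, $2$, $1$ are correct when these
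cones are set aside, and the total number of classes is $18$.

The original proof degenerates Schubert varieties to Hibi toric varieties. It
removes repetitions from the list by the unobstructedness of terminal
Calabi--Yau 3-folds, and finds the list by an inspection of posets which is not
written out. Smoothness is decided by the description of singular loci in
\cite{BP,Perrin2}. The Euler number comes from stringy Hodge numbers, lattice
point counts and a conifold transition. A second route to the invariants was
found later. Galkin and his collaborators described $\Sig$ through an action of
$\mathrm{SL}(6)$ (see the Note added in \cite{Miura}), and Inoue, Ito and Miura
realized the 3-fold as a zero locus on $G(2,6)$
\cite[Lemma~4.2 and Table~1, No.~7]{IIM}. This is the description used in
\cite{KRS}. It does not address the classification.

We keep Miura's first step: the Lefschetz theorem for class groups and Perrin's
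formula for the canonical class give a numerical condition on a poset. The rest
is based on Lemma~\ref{lem:proj}, which says that certain Schubert varieties
become vector bundles over homogeneous spaces once a linear space is removed. It
extends the $\mathrm{SL}(6)$ picture of $\Sig$, and we use it three times. It
shows that the redundant Schubert varieties are themselves cones, so that no
degeneration is needed and the enumeration becomes a short induction. It shows
that the 3-folds on the list are smooth. Finally, it gives their intersection
numbers and Chern classes. Apart from textbook algebraic geometry, we quote only
general facts on Schubert varieties (Proposition~\ref{prop:standard}), the
Lefschetz theorem (Theorem~\ref{thm:RS}), and the Euler numbers of two linear
sections of Grassmannians.

Section~\ref{sec:prelim} fixes the notation and proves the projection lemma.
Section~\ref{sec:list} derives the list of 3-folds. Section~\ref{sec:invariants}
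computes the invariants in case (3) and shows that the list has no repetitions.
We work over $\bC$, and $\bP(\cdot)$ denotes the space of lines.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minuscule posets}

Let $G\supset B\supset T$ be a simply connected simple group, a Borel subgroup
and a maximal torus. We number the simple roots $\alpha_i$ and the fundamental
weights $\lambda_i$ as in Bourbaki. Let $\lambda$ be a minuscule fundamental
weight, $\alpha$ the corresponding simple root, $V$ the irreducible module of
highest weight $\lambda$, and $M\subset\bP(V)$ the closed $G$-orbit. A
\emph{minuscule Schubert variety} is the closure of a $B$-orbit in such an $M$.

Types $B$ and $C$ give no further varieties, so we take $G$ simply laced. Then
$M$ is a quadric, a Grassmannian $G(k,n)$, an orthogonal Grassmannian $OG(n,2n)$
with $n\ge5$, the Cayley plane $\OP$, or the Freudenthal variety. The Schubert
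varieties of a quadric are linear spaces and quadrics, and we need nothing more
about them.

In the other four cases we use the \emph{minuscule poset} of $M$
\cite{Proctor,Perrin1}, drawn as a set of boxes as in \cite{BS}. The box $(i,j)$
lies in row $i$ and column $j$, and $(i,j)\le(i',j')$ means that $i\le i'$ and
$j\le j'$. Each box is colored by a simple root.
\begin{itemize}
\item For $G(k,n)$ the boxes are those with $1\le i\le k$ and $1\le j\le n-k$.
The color of $(i,j)$ is $\alpha_{k-i+j}$.
\item For $OG(n,2n)$ the boxes are those with $1\le i\le j\le n-1$. The color is
$\alpha_{n-1+i-j}$ if $i<j$, and alternates $\alpha_n,\alpha_{n-1},\dots$ along
the diagonal.
\item The two exceptional posets are shown in Fig.~\ref{fig:posets}.
\end{itemize}

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
G(3,7)&OG(6,12)&\OP&\text{Freudenthal variety}\\[4pt]
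\begin{array}[t]{cccc}
\B3&\B4&\B5&\B6\\ \B2&\B3&4&5\\ \B1&\B2&3&4
\end{array}
&
\begin{array}[t]{ccccc}
\B6&\B4&\B3&\B2&\B1\\ &\B5&\B4&3&2\\ &&\B6&4&3\\ &&&5&4\\ &&&&6
\end{array}
&
\begin{array}[t]{cccccccc}
\B1&\B3&\B4&\B5&\B6&&&\\ &&\B2&\B4&\B5&&&\\ &&&\B3&\B4&2&&\\ &&&\B1&\B3&4&5&6
\end{array}
&
\begin{array}[t]{ccccccccc}
7&6&5&4&3&1&&&\\ &&&2&4&3&&&\\ &&&&5&4&2&&\\ &&&&6&5&4&3&1\\
&&&&7&6&5&4&3\\ &&&&&&&2&4\\ &&&&&&&&5\\ &&&&&&&&6\\ &&&&&&&&7
\end{array}
\end{array}
\]
\caption{Minuscule posets. An entry $i$ is a box of color $\alpha_i$. The bold
entries form the ideals of $\Sigma_1$, $\Sigma_2$ and $\Sig$.}
\label{fig:posets}
\end{figure}

Three properties are visible from these descriptions. Boxes with a common edge
have adjacent colors in the Dynkin diagram. The boxes of one color form a chain.
If $(i,j+1)$ and $(i+1,j)$ are boxes, then so is $(i,j)$.

An \emph{ideal} is a set $P$ of boxes which contains, with each box, all smaller
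ones. Its maximal elements are its \emph{peaks}. We specify an ideal by its row
lengths, or write $\langle i,j\rangle$ for the ideal whose only peak is $(i,j)$.
An \emph{antidiagonal} is the set of boxes with a given value of $i+j$. Put
\[
e(P)=|P|-\#\{\text{antidiagonals meeting }P\}.
\]
Adding a box adds at most one antidiagonal, so
\begin{equation}\label{eq:mono}
P'\subset P\quad\Longrightarrow\quad e(P')\le e(P).
\end{equation}

\subsection{Minuscule Schubert varieties}

The following facts are standard. See \cite{Proctor,Perrin1} for (1),
\cite[Chapter~3]{BK} for (2), and \cite{Perrin1}, in particular its
Proposition~4.17, for (3).

\begin{Proposition}\label{prop:standard}\leavevmode
\begin{enumerate}
\item The module $V$ has a basis of vectors $v_P$, indexed by the ideals, with
distinct weights $\mu_P=\lambda-\sum_{u\in P}\operatorname{color}(u)$. These
weights form one Weyl group orbit. The $B$-orbits in $M$ are the sets $B[v_P]$.
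The closure $Z_P$ of $B[v_P]$ has dimension $|P|$. It is the union of the
$B[v_I]$ with $I\subset P$, and it lies in the span of these $v_I$.
\item The variety $M$ is cut out by quadrics. A Schubert variety $Z\subset M$ is
projectively normal, and $H^i(Z,\cO(m))=0$ for $0<i<\dim Z$ and all $m\in\bZ$.
\item If $\dim Z>0$, the hyperplane class $H$ generates $\Pic Z$. The group
$\Cl(Z_P)$ is freely generated by the divisors $D_u=Z_{P\setminus\{u\}}$, where
$u$ runs over the peaks of $P$. The divisor $\sum_uD_u$ is a hyperplane section
of $Z_P$, and
\[
-K_{Z_P}=\sum_{\text{peaks }(i,j)}(i+j)\,D_{(i,j)}.
\]
\end{enumerate}
\end{Proposition}

By (1), $Z_P$ is a linear space if $P$ is a chain. By (3) and induction,
$\deg Z_P$ is the number of linear extensions of $P$. In each of the two
classical series, $Z_P$ depends only on the shape $P$, because of the usual
inclusions among the $G(k,n)$ and among the $OG(n,2n)$. For Grassmannians,
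transposed shapes give isomorphic varieties by duality.

If $-K_Z=\iota H$, we call $\dim Z+1-\iota$ the \emph{coindex} of $Z$. By (3),
we have $-K_{Z_P}=\iota H$ exactly when all peaks of $P$ satisfy $i+j=\iota$. In
that case $P$ meets $\iota-1$ antidiagonals, so \emph{the coindex of $Z_P$ is
$e(P)$}.

We need one criterion for singularity. It is a special case of
\cite{BP,Perrin2}, and follows directly from the familiar count of $T$-stable
curves.

\begin{Lemma}\label{lem:sing}
If $(i,j+1)$ and $(i+1,j)$ are both peaks of $P$, then $\Sing Z_P$ has
codimension at most three.
\end{Lemma}

\begin{proof}
Removing the two peaks and $(i,j)$ from $P$ leaves an ideal $I$. Let $\gamma$,
$\gamma'$ and $\beta$ be the colors of these three boxes. Then $\gamma$ and
$\gamma'$ are distinct neighbors of $\beta$. For the four ideals $J$ with
$I\subsetneq J\subset P$, the difference $\mu_I-\mu_J$ is one of the positive
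roots
\[
\beta,\qquad\beta+\gamma,\qquad\beta+\gamma',\qquad\beta+\gamma+\gamma'.
\]
As $V$ is minuscule, the corresponding root subgroup of $B$ moves $[v_J]$ along
the line joining it to $[v_I]$. So these four lines lie in $Z_P$. The four
vectors $v_J$ are independent modulo the span of $Z_I$, hence
$\dim T_{[v_I]}Z_P\ge|I|+4>|P|$. Thus $Z_P$ is singular along $B[v_I]$, which has
codimension three.
\end{proof}

\subsection{Linear projections}

Fix a simple root $\beta$, and let $L$ be the Levi subgroup defined by the other
simple roots. Let $V_m$ be the span of those $v_I$ for which $I$ has exactly $m$
boxes of color $\beta$. A one-parameter subgroup $\bC^*\subset T$ with
centralizer $L$ has the $V_m$ as its eigenspaces, and $V_0$ and $V_0\oplus V_1$
are $B$-stable. Since the boxes of color $\beta$ form a chain, there are a
smallest ideal $I_\beta$ and a largest ideal $P_\beta$ containing exactly one of
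them. Put
\[
Y=M\cap\bP(V_1),\qquad U=Z_{P_\beta}\setminus\bP(V_0).
\]
The next lemma is an explicit instance of the Bia\l ynicki-Birula decomposition
\cite{BB}. Compare \cite{Pech} for parabolic orbits as vector bundles, and
\cite{IM} for part (3) in the Cayley plane.

\begin{Lemma}\label{lem:proj}
Assume that $\bP(V_0)\subset M$.
\begin{enumerate}
\item $Y$ is the projective homogeneous space of $L$ with highest weight
$\mu_{I_\beta}$.
\item There is an $L$-homogeneous subbundle $E\subset V_0\otimes\cO_Y$ such that
the projection from $\bP(V_0)$ identifies $U$ with the total space of $E(1)$ over
$Y$. In particular, $U$ is smooth.
\item If $\beta=\alpha$, the assumption always holds, and for each nonempty ideal
$P\subset P_\alpha$ the variety $Z_P$ is the cone over a Schubert variety of $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A point $y\in Y$ is fixed by $\bC^*$. Taking $\bC^*$-invariants in the
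surjection $\operatorname{Lie}G\to T_yM$ shows that $T_yY$ lies in the image of
$\operatorname{Lie}L$. So every $L$-orbit in $Y$ is open, and hence also closed.
Each orbit therefore contains a point $[v_I]$ fixed by $B\cap L$. A peak of $I$
of color $\gamma\ne\beta$ would allow the root subgroup of $\gamma$ to move this
point. So the only peak of $I$ is its box of color $\beta$, that is, $I=I_\beta$.

(2) The set $M\cap\bP(V_0\oplus V_1)$ is $B$-stable, and contains $[v_I]$ exactly
when $I\subset P_\beta$. Hence it equals $Z_{P_\beta}$. Cut out $M$ by quadrics
which are $\bC^*$-eigenvectors. On $V_0\oplus V_1$ each of them has bidegree
$(2,0)$, $(1,1)$ or $(0,2)$. Those of the first kind vanish, because
$\bP(V_0)\subset M$. Those of the third kind cut out $Y$. Those of the second
kind are linear in $V_0$. Thus
\[
U=\{[x+y]\mid [y]\in Y,\ x\in E_{[y]}\}
\]
for certain linear subspaces $E_{[y]}\subset V_0$. Since $L$ preserves $U$ and
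is transitive on $Y$, these subspaces form a homogeneous subbundle $E$, and $U$
is the total space of $\mathcal{H}om(\cO_Y(-1),E)$.

(3) The least box $(1,1)$ has color $\alpha$, so $\bP(V_0)$ is the point
$[v_\varnothing]\in M$. The variety $Z_{P_\alpha}=U\cup\bP(V_0)$ is irreducible,
so $E\neq0$, and $Z_{P_\alpha}$ is the cone over $Y$. The group $B$ acts on
$(V_0\oplus V_1)/V_0$ through $B\cap L$. Hence the cone over a Schubert variety
of $Y$ is irreducible and $B$-stable, and so equals $Z_P$ for some
$\varnothing\ne P\subset P_\alpha$. Every such $P$ occurs, because $Y$ has as
many Schubert varieties as it has $T$-fixed points $[v_P]$.
\end{proof}

\begin{Example}\label{ex:cones}
Take $\beta=\alpha$. Then $\mu_{I_\alpha}=\lambda-\alpha$, so $Y$ is obtained by
deleting $\alpha$ from the Dynkin diagram and marking its neighbors. The second
box of color $\alpha$, if there is one, is a diagonal box $(t,t)$:
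\[
\begin{array}{c|cccc}
M&G(k,n)&OG(n,2n)&\OP&\text{Freudenthal}\\ \hline
Y&\bP^{k-1}\times\bP^{n-k-1}&G(2,n)&OG(5,10)&\OP\\
t&2&3&4&5
\end{array}
\]
Thus a nonempty ideal not containing $(t,t)$ defines a cone over a Schubert
variety of $Y$. In particular, the hook $(k+1,1^k)$ defines the cone
$C_k\subset G(k+1,2k+2)$ over $\bP^k\times\bP^k$.
\end{Example}

\begin{Example}\label{ex:sigma}
Define $\Sigma_1$, $\Sigma_2$ and $\Sig$ to be the following varieties
$Z_{P_\beta}$. The ideals and weights are read from Fig.~\ref{fig:posets}.
\[
\begin{array}{c|ccccccc}
&M&\beta&P_\beta&|P_\beta|&\dim V_0&\mu_{I_\beta}&Y\\ \hline
\Sigma_1&G(3,7)&\alpha_4&(4,2,2)&8&4&\lambda_2-\lambda_4+\lambda_5&G(2,V_0)\times\bP^2\\
\Sigma_2&OG(6,12)&\alpha_3&(5,2,1)&8&4&\lambda_2-\lambda_3+\lambda_5&G(3,V_0)\times\bP^2\\
\Sig&\OP&\alpha_2&(5,3,2,2)&12&6&\lambda_5-\lambda_2&G(4,V_0)
\end{array}
\]
The colors of the last ideal, read backwards, give the word $(314354265431)$ by
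which $\Sig$ is defined in \cite{Miura}.

In each case the largest ideal avoiding the color $\beta$ is a chain, so
$\bP(V_0)\subset M$. The colors along this chain are $(3,2,1)$, $(6,4,5)$ and
$(1,3,4,5,6)$, respectively. They are the simple roots, in their standard order,
of a factor $\mathrm{SL}(V_0)$ of $L$. On this factor $\mu_{I_\beta}$ is the
$s$-th fundamental weight, with $s=2,3,4$. In the first two cases the other
factor is $\mathrm{SL}(3)$, and it contributes $\bP^2$. This gives the last
column.

The rank of $E$ is $|P_\beta|-\dim Y=s$. The stabilizer in $\mathrm{SL}(V_0)$ of
an $s$-dimensional subspace preserves no other subspace of that dimension. Hence
\emph{$E$ is the tautological subbundle pulled back from $G(s,V_0)$}.
\end{Example}

\subsection{Complete intersections}

Let $Z$ be a minuscule Schubert variety of dimension $r+3$. A \emph{complete
intersection} 3-fold in $Z$ is the 3-dimensional zero scheme of $r$ sections of
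line bundles. By Proposition~\ref{prop:standard}, these sections are restrictions
of forms of some degrees $d_1,\dots,d_r\ge1$. We then speak of a 3-fold of type
$Z(d_1,\dots,d_r)$, and we use exponents for repeated degrees. A smooth connected
projective 3-fold $X$ is \emph{Calabi--Yau} if $K_X=0$ and
$H^1(\cO_X)=H^2(\cO_X)=0$.

\begin{Theorem}[Ravindra--Srinivas \cite{RS}]\label{thm:RS}
Let $Z$ be a normal complex projective variety of dimension at least four, and
let $D$ be a general member of the complete linear system of a very ample line
bundle. Then the restriction $\Cl(Z)\to\Cl(D)$ is an isomorphism.
\end{Theorem}

\begin{Lemma}\label{lem:ci}
Fix a minuscule Schubert variety $Z$ of dimension $r+3$ and degrees
$d_1,\dots,d_r\ge1$.
\begin{enumerate}
\item Smooth $3$-folds of type $Z(d_1,\dots,d_r)$ exist if and only if $Z$ is
smooth in codimension three. They avoid $\Sing Z$, and they are all deformation
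equivalent.
\item For each such $X$ we have $\Cl(Z)\cong\Pic X\cong H^2(X,\bZ)$.
\item Such an $X$ is Calabi--Yau if and only if $-K_Z$ is a multiple of $H$ and
the coindex $e$ of $Z$ satisfies
\begin{equation}\label{eq:CY}
\sum_{j=1}^r(d_j-1)=4-e.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $X$ is smooth and $x\in X$, then $\dim T_xZ\le3+r$, so $Z$ is smooth at
$x$. An intersection of $r$ hypersurfaces meets every closed subset of dimension
at least $r$, so $\dim\Sing Z<r$. The converse is Bertini's theorem. The
equations defining smooth 3-folds form a Zariski open subset of a vector space.
So these 3-folds form one smooth projective family over a connected base.

(2) By the Koszul complex and Proposition~\ref{prop:standard}(2), $X$ is
connected and $H^1(\cO_X)=H^2(\cO_X)=0$. Hence $\Pic X=H^2(X,\bZ)$. General
hypersurface sections of a normal variety are normal, so we may apply
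Theorem~\ref{thm:RS} $r$ times. It shows that
$\Cl(Z)=\Pic(Z\setminus\Sing Z)\to H^2(X,\bZ)$ is an isomorphism for some member
of the family. This map is locally constant in the family, so it is an
isomorphism for every member.

(3) By adjunction and (2), $K_X=0$ if and only if $-K_Z=(\sum d_j)H$. Since
$\dim Z=r+3$, this is the stated condition.
\end{proof}

\section{The list of Calabi--Yau 3-folds}\label{sec:list}

In this section we solve equation \eqref{eq:CY}, with the following outcome.

\begin{Proposition}\label{prop:list}
The general $3$-fold of each type in Table~{\rm\ref{tab:list}} is a smooth
Calabi--Yau $3$-fold with the indicated Picard number $\rho$. Every smooth
complete intersection Calabi--Yau $3$-fold in a minuscule Schubert variety is
deformation equivalent to one of them.
\end{Proposition}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{case}&\rho&\text{types}\\ \hline
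(1)&1&\bP^4(5),\ \ \bP^5(2,4),\ \ \bP^5(3^2),\ \ \bP^6(2^2,3),\ \ \bP^7(2^4),\\
&&G(2,5)(1^2,3),\ \ G(2,5)(1,2^2),\ \ G(2,6)(1^4,2),\\
&&G(2,7)(1^7),\ \ G(3,6)(1^6),\ \ OG(5,10)(1^6,2)\\ \hline
(2)&2&\Sigma_1(1^5),\ \ \Sigma_2(1^4,2),\\
&&C_2(1,3),\ \ C_2(2^2),\ \ C_3(1^3,2),\ \ C_4(1^6)\\ \hline
(3)&1&\Sig(1^9)
\end{array}
\]
\caption{The eighteen types.}\label{tab:list}
\end{table}

By \eqref{eq:CY}, the ambient variety has coindex at most four. We first
determine the possibilities, separating the ideals with one peak from those with
several.

\begin{Lemma}\label{lem:one}
Let $Z$ be a minuscule Schubert variety with $\Cl(Z)=\bZ H$ and coindex at most
four. Then $Z$ is a linear space, a quadric, or a $c$-fold iterated cone
$(c\ge0)$ over one of
\[
G(2,5),\quad G(2,6),\quad G(2,7),\quad G(3,6),\quad OG(5,10),\quad \Sig,
\]
or over a hyperplane section of $OG(5,10)$.
\end{Lemma}

\begin{proof}
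We use induction on $\dim Z$. We may assume that $Z$ is not linear and that $M$
is not a quadric. Then $Z=Z_P$ with $P=\langle i,j\rangle$ and $e(P)\le4$. Let
$t$ be as in Example~\ref{ex:cones}.

Suppose that $(t,t)\notin P$. Then $Z$ is the cone over a Schubert variety $Z'$
of $Y$. Here $M$ is not a Grassmannian, because a rectangle which misses $(2,2)$
is a chain. So $Y$ is minuscule. The complement of the vertex in $Z$ is the total
space of $\cO_{Z'}(1)$. Hence $\Cl(Z')=\bZ H$, and $-K_Z$ corresponds to
$-K_{Z'}+H$. So $Z'$ has the same coindex as $Z$, and the induction hypothesis
for $Z'$ gives the claim.

The ideal $\langle t,t\rangle$ has $2t$ boxes and just one incomparable pair. So
it has $2t+2$ subideals and two linear extensions, and it defines a quadric in
$\bP^{2t+1}$.

It remains to treat $(i,j)>(t,t)$, for which we use \eqref{eq:mono}.
\begin{itemize}
\item In $G(k,n)$ we have $e(P)=(i-1)(j-1)$. Up to transposition, $(i,j)$ is
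$(2,3)$, $(2,4)$, $(2,5)$ or $(3,3)$. These give the four Grassmannians.
\item In $OG(n,2n)$ we have $e\langle3,5\rangle=12-7=5$. So $P$ is
$\langle4,4\rangle$, which gives $OG(5,10)$, or $\langle3,4\rangle$, which gives
a hyperplane section of it by Proposition~\ref{prop:standard}(3).
\item In $\OP$ we have $e\langle4,6\rangle=14-9=5$. So $P=\langle4,5\rangle$,
which gives $\Sig$.
\item In the Freudenthal variety $P$ contains $\langle5,6\rangle$. This is
impossible, since $e\langle5,6\rangle=15-10=5$.\qedhere
\end{itemize}
\end{proof}

\begin{Lemma}\label{lem:several}
Let $P$ be an ideal with at least two peaks, all on one antidiagonal. If
$e(P)\le4$ and $Z_P$ is smooth in codimension three, then $Z_P$ is one of $C_2$,
$C_3$, $C_4$, $\Sigma_1$, $\Sigma_2$.
\end{Lemma}

\begin{proof}
Let $(i,j+l)$ and $(i+l,j)$ be the two outermost peaks. By Lemma~\ref{lem:sing},
no two peaks lie in consecutive rows. So $l\ge2$, and $l\ge4$ if there is a third
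peak.
\begin{itemize}
\item In $G(k,n)$ the two peaks generate an ideal with $ij+l(i+j)$ boxes on
$i+j+l-1$ antidiagonals. Hence
\[
4\ge e(P)\ge(i-1)(j-1)+l(i+j-1),
\]
and a third peak would make the second inequality strict. So there is no third
peak. Either $i=j=1$ and $l\in\{2,3,4\}$, which gives $C_l$, or $\{i,j\}=\{1,2\}$
and $l=2$, which gives $\Sigma_1$.
\item In $OG(n,2n)$ we have $j\ge i+l\ge3$. If $j\ge4$, then $P$ contains the
boxes $(1,6)$ and $(3,4)$. They generate the ideal $(6,3,2)$, for which
$e=11-6=5$. So $j=3$, $i=1$ and $l=2$, which gives $\Sigma_2$.
\item In the two exceptional posets, the only boxes on a common antidiagonal
whose rows differ by at least two are $(3,7)$ and $(5,5)$ in the Freudenthal
poset. They generate the ideal $(6,3,3,1,1)$, for which $e=14-9=5$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:list}]
Counting boxes and antidiagonals gives the following values of $r=\dim Z-3$ and
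of the coindex $e$:
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccc}
Z&G(2,5)&G(2,6)&G(2,7)&G(3,6)&OG(5,10)&\Sig&\Sigma_1&\Sigma_2&C_2&C_3&C_4\\ \hline
r&3&5&7&6&7&9&5&5&2&4&6\\
e&2&3&4&4&3&4&4&3&2&3&4
\end{array}
\]
Table~\ref{tab:list} consists of all solutions of \eqref{eq:CY} for these
varieties, together with the five solutions without linear equations for
projective spaces, where $e=0$. By Lemma~\ref{lem:proj}(2), the varieties $\Sig$,
$\Sigma_1$, $\Sigma_2$ and $C_k$ are smooth outside $\bP(V_0)$, which has
codimension $7$, $5$, $5$ and $2k+1\ge5$, respectively. So the first assertion
follows from Lemma~\ref{lem:ci}, the Picard number being the number of peaks.

Conversely, let $X\subset Z$ be a smooth complete intersection Calabi--Yau
3-fold. If $Z$ is a linear space or a quadric, then $X$ is a complete
intersection in a projective space, and we are done. Otherwise
Lemma~\ref{lem:ci} shows that Lemma~\ref{lem:one} or Lemma~\ref{lem:several}
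applies to $Z$. In the second case $Z$ is one of the varieties above.

In the first case $Z$ is a $c$-fold cone over a variety $Z'$ listed in
Lemma~\ref{lem:one}. Away from its vertex $Z$ is a vector bundle over $Z'$, so
$Z'$ is also smooth in codimension three. We have $\dim Z'\ge6$, hence
$r\ge c+3$. The coindex of $Z$ equals that of $Z'$ and is at least two, so by
\eqref{eq:CY} at most two of the equations of $X$ are not linear. Replace $c$ of
the linear equations by linear forms cutting out $Z'$ in $Z$, and replace the
other equations by general ones. The result is a smooth 3-fold $X'$ of the same
type as $X$, hence deformation equivalent to $X$. It is a complete intersection
in $Z'$. If $Z'$ is a hyperplane section of $OG(5,10)$, then $X'$ is also a
complete intersection in $OG(5,10)$. In all cases $X'$ appears in
Table~\ref{tab:list}.
\end{proof}

\section{Topological invariants}\label{sec:invariants}

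Let $Z$ be one of $\Sig$, $\Sigma_1$, $\Sigma_2$, $C_k$, and let $X\subset Z$ be
a smooth 3-fold of a type in Table~\ref{tab:list}. To compute its invariants we
may take $X$ general, so that it avoids $\bP(V_0)$. Let $\pi\colon U\to Y$ be the
projection of Lemma~\ref{lem:proj}. Write $h$ for the hyperplane class of $Y$, so
that $H=\pi^*h$ on $U$, and put $R=(V_0\otimes\cO_Y)/E$. Then
\begin{equation}\label{eq:push}
\pi_*[X]=d_1\cdots d_r\left[\frac{c(R)}{1-h}\right]_{\dim Y-3},
\end{equation}
where the subscript selects the part of that codimension.

Indeed, $U$ is the complement of $\bP(E)$ in the projective bundle
$\bP(E\oplus\cO_Y(-1))$. The natural map from this bundle to $Z$ sends $\bP(E)$
into $\bP(V_0)$, and pulls $H$ back to the tautological class $\xi$. So $X$ has
class $d_1\cdots d_r\,\xi^r$ in the bundle. By the definition of Segre classes
\cite[Sections~3.1 and~3.2]{Fulton}, the powers of $\xi$ push forward to the
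components of $c(E\oplus\cO_Y(-1))^{-1}=c(R)/(1-h)$.

\begin{Proposition}\label{prop:invariants}
The variety $\Sig$ is a locally factorial Fano variety of dimension $12$ and
Picard number one. A smooth $3$-fold $X$ of type $\Sig(1^9)$ has $\Pic X=\bZ H$
and
\[
h^{1,1}(X)=1,\quad h^{2,1}(X)=52,\quad H^3=33,\quad
c_2(X)\cdot H=78,\quad\chi(X)=-102.
\]
\end{Proposition}

\begin{proof}
The ideal of $\Sig$ has $12$ boxes and the single peak $(4,5)$. By
Proposition~\ref{prop:standard}(3), $\Cl(\Sig)=\Pic\Sig=\bZ H$ and
$-K_{\Sig}=9H$. This proves the first assertion, and Lemma~\ref{lem:ci}(2) gives
$\Pic X=\bZ H$ and $h^{1,1}(X)=1$.

By Example~\ref{ex:sigma}, $Y=G(4,6)\cong G(2,6)$ and $R$ is the universal
quotient bundle of rank two. Write $c(R)=1+h+q$. The classes $q$ and $q^2$ are
those of $G(2,5)$ and $G(2,4)$ in $G(2,6)$. The degrees of these three
Grassmannians give
\[
h^8=14,\qquad h^6q=5,\qquad h^4q^2=2.
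\]
By \eqref{eq:push} we have $\pi_*[X]=2h^5+h^3q$. Omitting $\pi^*$ from the
notation, we obtain
\[
\int_Xh^3=2\cdot14+5=33,\qquad\int_Xhq=2\cdot5+2=12.
\]

The relative tangent bundle of $\pi$ is $E(1)$, and $T_Y=E^*\otimes R$. In the
Grothendieck group of $X$ we have $E=6\cO-R$, and therefore
\[
T_X=E^*\otimes R+E(1)-9\,\cO(1)=6R-R^*\otimes R-R(1)-3\,\cO(1).
\]
If $x$ and $y$ are the Chern roots of $R$, then $R^*\otimes R$ has roots
$0,0,\pm(x-y)$, and $R(1)$ has roots $x+h$ and $y+h$. Using $x+y=h$ and $xy=q$,
we find the power sums of the Chern roots of $T_X$:
\begin{align*}
p_2&=6(h^2-2q)-2(h^2-4q)-(5h^2-2q)-3h^2=-4h^2-2q,\\
p_3&=6(h^3-3hq)-0-(9h^3-9hq)-3h^3=-6h^3-9hq.
\end{align*}
Since $c_1(X)=0$, Newton's identities give
\[
c_2(X)=-\tfrac12p_2=2h^2+q,\qquad c_3(X)=\tfrac13p_3=-2h^3-3hq.
\]
Hence $c_2(X)\cdot H=66+12=78$ and $\chi(X)=-66-36=-102$. Finally,
$\chi(X)=2(h^{1,1}-h^{2,1})$ gives $h^{2,1}(X)=52$.
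\end{proof}

\begin{Proposition}\label{prop:distinct}
No two of the types in Table~{\rm\ref{tab:list}} are deformation equivalent.
\end{Proposition}

\begin{proof}
The group $H^2(X,\bZ)$ with its cubic form is a deformation invariant. If
$\rho=1$, it is generated by $H$. In the order of Table~\ref{tab:list}, the
degrees $H^3$ are
\[
5,\ 8,\ 9,\ 12,\ 16,\ 15,\ 20,\ 28,\ 42,\ 42,\ 24,\ 33.
\]
The two types of degree $42$ are $G(2,7)(1^7)$ and $G(3,6)(1^6)$. Their Euler
numbers are $-98$ and $-96$ \cite{BCKS} (see also \cite[Table~1]{IIM}).

If $\rho=2$, then $H^2(X,\bZ)=\Cl(Z)=\Pic U=\Pic Y$. A basis is given by the
hyperplane classes $a$ and $b$ of the two factors of $Y$, and $h=a+b$. For $C_k$
we have $R=0$. For $\Sigma_2$ we have $Y=\bP^3\times\bP^2$ and $c(R)=1+a$. For
$\Sigma_1$ we have $Y=G(2,4)\times\bP^2$ and $c(R)=1+a+q$, where $a^4=2$ and
$a^2q=1$ on $G(2,4)$. So \eqref{eq:push} gives the numbers
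$t_i=\int_Xa^{3-i}b^i$, and with them the discriminant
\[
\Delta=(t_0t_3-t_1t_2)^2-4(t_0t_2-t_1^2)(t_1t_3-t_2^2)
\]
of the cubic form, which does not depend on the integral basis:
\[
\begin{array}{c|c|c|r}
X&\pi_*[X]&(t_0,t_1,t_2,t_3)&-\Delta\\ \hline
\Sigma_1(1^5)&h^3+ah^2+qh&(8,11,5,0)&5075\\
\Sigma_2(1^4,2)&2(h^2+ah)&(2,6,4,0)&1216\\
C_2(1,3)&3h&(0,3,3,0)&243\\
C_2(2^2)&4h&(0,4,4,0)&768\\
C_3(1^3,2)&2h^3&(2,6,6,2)&1280\\
C_4(1^6)&h^5&(5,10,10,5)&4375
\end{array}
\]
The six discriminants are distinct.
\end{proof}

Propositions \ref{prop:list}, \ref{prop:invariants} and \ref{prop:distinct}
together prove the Main results.

\begin{Remark}
A general hyperplane section of $C_k$ is $\bP^k\times\bP^k$. Hence $C_2(1,3)$,
$C_3(1^3,2)$ and $C_4(1^6)$ are the well-known complete intersections in products
of projective spaces. A general 3-fold of type $C_2(2^2)$ is a double cover of a
divisor of bidegree $(2,2)$ in $\bP^2\times\bP^2$. We do not claim that any of
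these four 3-folds is new.
\end{Remark}

\end{document}
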